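\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{ex}[thr]{Example}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bff}{{\bf f}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bh}{{\bf h}}
\DeclareMathOperator{\im}{im}

\title{A short proof of the parametrisation theorem for high-order phase reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of von der Gracht, Nijholt and Rink that underlies their method of high-order phase reduction. The theorem solves the linear equations that determine, order by order, a perturbed invariant torus and its phase dynamics, and it puts this dynamics in normal form. We recognise the differential operator in these equations as a Lie derivative, and integrate it along the unperturbed flow. No infinite Fourier series or resolvent estimates are needed. With one extra regularity argument, the proof also shows that the hypothesis of reducibility can be omitted.
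\end{abstract}

\section{Introduction}

Interacting rhythms occur throughout physiology, chemistry and engineering, and one usually wants to know whether they synchronise \cite{Kuramoto, PRK}. When the interaction is weak, a standard model is
\begin{align}\label{oscillators}
\dot x_\ell = F_\ell(x_\ell) + \varepsilon H_\ell(x_1,\ldots,x_m) \ \mbox{for}\ \ell=1,\ldots,m\, ,
\end{align}
where each $F_\ell$ has a hyperbolic periodic orbit. For $\varepsilon=0$ the product of these orbits is a normally hyperbolic invariant torus $\T_0$, which survives a small coupling \cite{Fenichel}. {\it Phase reduction} asks for the vector field on the surviving torus; see \cite{Pietras} for a survey.

Terms of this vector field beyond the first order in $\varepsilon$ have been computed for Stuart-Landau oscillators \cite{Gengel, LeonPazo}, for planar oscillators \cite{Mau}, and in phase-isostable coordinates \cite{ParkWilson, WilsonErmentrout}. A method for general systems is due to von der Gracht, Nijholt and Rink \cite{GNR}. They expand both an embedding of the torus and its phase dynamics in $\varepsilon$, and obtain one linear equation at each order. Their main result \cite[Theorem 4.1]{GNR} concerns any reducible normally hyperbolic (quasi-)periodic torus. It states that these equations have explicit smooth solutions, that exactly the tangential part of the embedding is free, and that this freedom can be used to bring the phase dynamics into normal form.

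The proof in \cite{GNR} first rewrites reducibility as a partial differential equation. It then substitutes an ansatz for the embedding, and extracts two ``homological equations'' with an oblique projection and two pseudo-inverses. These are solved in Fourier series, whose smoothness follows from a uniform resolvent bound. The later accounts known to us rest on the same homological equations. They treat forced symmetry breaking \cite{BMR}, delayed coupling \cite{BRW} and nonpairwise interactions \cite{MNB}.

This paper replaces these steps by the fundamental theorem of calculus. We sketch the idea. The equation at each order says that the Lie derivative $Dv$ of an unknown vector field $v$ along $\T_0$ equals a given field, up to a field tangent to $\T_0$. If $S_t$ denotes pull-back by the unperturbed flow, then
$$\frac{d}{dt} S_t v = S_t Dv\, .$$
Stable fields decay under $S_t$ in one direction of time, and unstable fields in the other. So we integrate, and this gives existence, uniqueness, smoothness and a formula together. The argument uses reducibility only to see that the integrals converge with all their derivatives. This is why we can afterwards remove that hypothesis.

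The tools are classical. The integrals are those of Perron \cite{Perron}, which on a torus are known through the Green function of Samoilenko \cite{Samoilenko}. The group $S_t$ goes back to Mather \cite{Mather}, and the relation between its generator and hyperbolicity is developed in \cite{CL}. Parametrisation methods without reducibility appear in \cite{FLS, HL}, and time integrals are used to eliminate the amplitudes of stable oscillators in \cite{ParkWilson, WilsonErmentrout}. From \cite{GNR} we keep the iterative scheme, the distinction between tangential and normal components, and the finite sum that produces the normal form. Our contribution is the shorter route to the theorem, and its extension to tori that are not reducible.

The paper is arranged as follows. Section \ref{sec:scheme} recalls the iterative equations. Section \ref{sec:pullback} introduces the pull-back, and section \ref{sec:solving} states and proves the theorem. The proof consists of Lemma \ref{pullbacklemma} and the four paragraphs that follow Theorem \ref{mainthm}. The remaining sections are not needed for it: section \ref{sec:nonreducible} removes reducibility, and section \ref{sec:oscillators} returns to the oscillators \eqref{oscillators}.

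\section{The iterative scheme}\label{sec:scheme}

We begin with the setting of \cite{GNR}. Smooth means $C^\infty$, and $\T^m := (\R/2\pi\Z)^m$. For $\omega\in\R^m$ and a map $v$ on $\T^m$, we write $\partial_\omega v := \left.\frac{d}{dt}\right|_{t=0} v(\,\cdot + t\omega)$.

Let $\bF = \bF_0 + \varepsilon \bF_1 + \varepsilon^2 \bF_2 + \ldots$ be a smooth family of vector fields on $\R^M$. Let $e_0:\T^m\to\R^M$ be a smooth embedding with
$$\partial_\omega e_0 = \bF_0\circ e_0\, .$$
The flow of $\bF_0$ then carries $e_0(\phi)$ to $e_0(\phi+t\omega)$, and we call $\T_0:=e_0(\T^m)$ a {\it (quasi-)periodic invariant torus}. No arithmetic condition is imposed on $\omega$.

One looks for an embedding $e = e_0+\varepsilon e_1+\ldots$ and a phase vector field $\bff = \omega+\varepsilon\bff_1+\ldots$ that satisfy the conjugacy equation $e'\cdot \bff = \bF\circ e$ as formal series in $\varepsilon$. Put
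$$A := \bF_0'\circ e_0 \ \mbox{and}\ Dv := \partial_\omega v - Av\, .$$
The terms of order $\varepsilon^j$ give the {\it iterative equations}
\begin{align}\label{iterative}
\mathfrak{c}(e_j,\bff_j) := De_j + e_0'\,\bff_j = \bG_j \ \mbox{for}\ j=1,2,\ldots\, .
\end{align}
Here $\bG_j$ is the coefficient of $\varepsilon^j$ in $\bF\circ e - e'\cdot\bff$ when $e$ and $\bff$ are truncated after order $j-1$. For instance, $\bG_1=\bF_1\circ e_0$. Thus $\bG_j$ is determined by the solutions of lower order, and it is smooth when they are.

\begin{defi}
Let $K\in\mathbb{N}$, and let $\Lambda_K$ be the finite set of $k\in\Z^m$ with $|k|\leq K$ and $\langle k,\omega\rangle\neq 0$. We say that $\bff_j$ is {\it in normal form to order $K$} if its Fourier coefficients with index in $\Lambda_K$ vanish.
\end{defi}

\section{Reducibility and the pull-back}\label{sec:pullback}

Let $\Phi_t(\phi)$ be the derivative at $e_0(\phi)$ of the time-$t$ flow of $\bF_0$. It solves the variational equation $\frac{d}{dt}\Phi_t(\phi) = A(\phi+t\omega)\Phi_t(\phi)$, and the chain rule gives
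\begin{align}\label{chainrule}
\Phi_{t+\tau}(\phi) = \Phi_t(\phi+\tau\omega)\Phi_\tau(\phi) \ \mbox{and}\ \Phi_t(\phi)e_0'(\phi) = e_0'(\phi+t\omega)\, .
\end{align}
The following is \cite[Definition 3.2]{GNR}, with the flows that occur in it written out.

\begin{defi}\label{reducible}
The torus $\T_0$ is {\it reducible and normally hyperbolic} if there are a smooth map $N:\T^m\to\mathcal{L}(\R^{M-m},\R^M)$ and a real square matrix $L$, without eigenvalues on the imaginary axis, such that for all $\phi$ and $t$,
\begin{align}\label{reducibleeq}
\R^M = \im e_0'(\phi)\oplus\im N(\phi) \ \mbox{and}\ \Phi_t(\phi)N(\phi) = N(\phi+t\omega)e^{tL}\, .
\end{align}
\end{defi}

\noindent By a {\it field} we mean a smooth map $v:\T^m\to\R^M$. As the square matrix $(e_0'\ N)$ is invertible, every field is uniquely of the form $v=e_0'\bg+N\bh$, with $\bg$ and $\bh$ smooth. The two terms are its {\it tangential} and {\it normal} components. Let $\Pi^s$ and $\Pi^u$ be the spectral projections of $L$ for the left and right half-planes. They split the normal component further:
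\begin{align}\label{splitting}
v = e_0'\bg + v^s+v^u\, , \ \mbox{where}\ v^s:=N\Pi^s\bh \ \mbox{and}\ v^u := N\Pi^u\bh\, .
\end{align}
We define the {\it pull-back} of $v$ by
$$(S_tv)(\phi) := \Phi_t(\phi)^{-1}v(\phi+t\omega)\, .$$

\begin{lem}\label{pullbacklemma}
The pull-back has the following properties.
\begin{itemize}
\item[{\it i)}] $S_\tau S_t = S_{t+\tau}$ and $\frac{d}{dt}S_tv = S_tDv$.
\item[{\it ii)}] $D(e_0'\bg) = e_0'\,\partial_\omega\bg$.
\item[{\it iii)}] $S_t$ respects the decomposition \eqref{splitting}. As $t\to+\infty$, the fields $S_{-t}v^s$ and $S_tv^u$ tend to zero exponentially fast in every $C^r$-norm.
\end{itemize}
\end{lem}
\begin{proof}
The group law follows from \eqref{chainrule}. The derivative in {\it i)} follows from the product rule, because $\frac{d}{dt}\Phi_t(\phi)^{-1} = -\Phi_t(\phi)^{-1}A(\phi+t\omega)$. By \eqref{chainrule} and \eqref{reducibleeq},
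\begin{align}\label{explicitS}
S_t(e_0'\bg) = e_0'\,\bg(\,\cdot+t\omega) \ \mbox{and}\ S_t(N\bh) = Ne^{-tL}\bh(\,\cdot+t\omega)\, .
\end{align}
Differentiating the first formula at $t=0$ gives {\it ii)}. The two formulas give {\it iii)}, since $e^{tL}\Pi^s$ and $e^{-tL}\Pi^u$ decay exponentially and translations preserve $C^r$-norms.
\end{proof}

\section{Integrating the iterative equations}\label{sec:solving}

We can now prove \cite[Theorem 4.1]{GNR}. We state it in the precise form that it receives in Theorem 4.4 and Corollary 4.6 of that paper.

\begin{thr}\label{mainthm}
Let $\T_0$ be reducible and normally hyperbolic. Decompose the right hand side of \eqref{iterative} as $\bG_j = e_0'U_j+\bG_j^s+\bG_j^u$, and put
\begin{align}\label{wformula}
w_j := \int_{-\infty}^0 S_t\bG_j^s\,dt - \int_0^\infty S_t\bG_j^u\,dt\, .
\end{align}
\begin{itemize}
\item[{\it i)}] The iterative equations have smooth solutions for every $j$. Given smooth solutions of lower order, those of order $j$ are precisely
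\begin{align}\label{solution}
e_j = e_0'\bg_j+w_j \ \mbox{and}\ \bff_j = U_j-\partial_\omega\bg_j\, ,
\end{align}
with $\bg_j:\T^m\to\R^m$ an arbitrary smooth function.
\item[{\it ii)}] The tangential component of each $e_j$ is free. The normal component of $e_j$ is uniquely determined by the tangential components of $e_1,\ldots,e_{j-1}$.
\item[{\it iii)}] Let $K\in\mathbb{N}$ and let $U_{j,k}$ denote the Fourier coefficients of $U_j$. Then $\bff_j$ is in normal form to order $K$ if we choose
\begin{align}\label{gformula}
\bg_j(\phi) = \sum_{k\in\Lambda_K}\frac{U_{j,k}}{i\langle k,\omega\rangle}\,e^{i\langle k,\phi\rangle}\, .
\end{align}
\end{itemize}
\end{thr}

\begin{proof}
By induction on $j$ we may assume that $\bG_j$ is smooth. Lemma \ref{pullbacklemma}\,{\it iii)} shows that the integrals \eqref{wformula} converge in every $C^r$-norm, so $w_j$ is a smooth normal field. By the group law,
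$$S_\tau w_j = \int_{-\infty}^\tau S_t\bG_j^s\,dt - \int_\tau^\infty S_t\bG_j^u\,dt\, .$$
Differentiating at $\tau=0$ yields $Dw_j=\bG_j^s+\bG_j^u$. Together with Lemma \ref{pullbacklemma}\,{\it ii)}, this shows that a pair $(e_0'\bg_j+w_j,\bff_j)$ solves \eqref{iterative} if and only if $\partial_\omega\bg_j+\bff_j=U_j$.

Now let $(e_j,\bff_j)$ be any solution, and put $v:=e_j-w_j$. Then $Dv=e_0'(U_j-\bff_j)$ is tangential, and hence so is $\frac{d}{dt}S_tv=S_tDv$. Therefore $S_tv^s$ and $S_tv^u$ do not depend on $t$. Each tends to zero in one direction of time, so $v^s=v^u=0$. Thus $e_j=e_0'\bg_j+w_j$ for some smooth $\bg_j$, which proves {\it i)}.

By \eqref{solution} and induction, $\bg_1,\ldots,\bg_{j-1}$ determine all solutions of order below $j$. So they determine $\bG_j$, and with it the normal component $w_j$. This proves {\it ii)}.

Finally, the sum \eqref{gformula} is finite, and it is real because the terms for $k$ and $-k$ are complex conjugates. It gives $\bff_j = U_j-\sum_{k\in\Lambda_K}U_{j,k}e^{i\langle k,\phi\rangle}$, which proves {\it iii)}.
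\end{proof}

\begin{remk}
The formulas and estimates of \cite{GNR} can be read off from \eqref{wformula}. Write $\bG_j=e_0'U_j+NV_j$ and $w_j=N\bh_j$. By \eqref{explicitS},
\begin{align}\label{hformula}
\bh_j = \int_{-\infty}^0 e^{-tL}\Pi^sV_j(\,\cdot+t\omega)\,dt - \int_0^\infty e^{-tL}\Pi^uV_j(\,\cdot+t\omega)\,dt\, .
\end{align}
Taking the $k$-th Fourier coefficient and evaluating the integrals gives
$$h_{j,k} = (i\langle k,\omega\rangle-L)^{-1}V_{j,k}\, .$$
Moreover, \eqref{hformula} implies $\|\bh_j\|\leq C\|V_j\|$ in the weighted Fourier norms of \cite{GNR}, and also in the $C^r$-norms, because translations preserve all these norms.
\end{remk}

\section{Tori that are not reducible}\label{sec:nonreducible}

Formula \eqref{wformula} mentions neither $N$ nor $L$. It makes sense under the usual definition of normal hyperbolicity, which in our setting reads as follows.

\begin{defi}\label{NH}
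The torus $\T_0$ is {\it normally hyperbolic} if there is a continuous splitting $\R^M=\im e_0'(\phi)\oplus E^s(\phi)\oplus E^u(\phi)$ with $\Phi_t(\phi)E^{s,u}(\phi)=E^{s,u}(\phi+t\omega)$, and there are $C,\lambda>0$ such that for all $\phi$ and all $t\geq0$,
$$\|\Phi_t(\phi)|_{E^s(\phi)}\|\leq Ce^{-\lambda t} \ \mbox{and}\ \|\Phi_{-t}(\phi)|_{E^u(\phi)}\|\leq Ce^{-\lambda t}\, .$$
\end{defi}

\noindent Definition \ref{reducible} is a special case, with $E^{s,u}=\im N\Pi^{s,u}$. In general we use the splitting to decompose fields as in \eqref{splitting}, and to define $U_j$ and $w_j$. These are at first only continuous, so we have to prove smoothness. We do this by treating translations of $\T^m$ as parameters, a device that we borrow from Angenent \cite{Angenent}. Related regularity results can be found in \cite{HL, JohnsonSell}.

\begin{thr}\label{generalthm}
Let $\T_0$ be normally hyperbolic, and put $p_j:=((e_0')^Te_0')^{-1}(e_0')^Tw_j$. Then
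$$\tilde w_j := w_j-e_0'p_j \ \mbox{and}\ \tilde U_j := U_j+\partial_\omega p_j$$
are smooth. Statements i)--iii) of Theorem \ref{mainthm} hold with $\tilde w_j,\tilde U_j$ in place of $w_j,U_j$, where components are now taken tangent and orthogonal to $\T_0$.
\end{thr}

\begin{proof}
Let $C^0$ be the space of continuous maps on $\T^m$, with values in $\R^M$ or $\R^m$ as appropriate. Let $C^0_\omega$ consist of those $v\in C^0$ for which $\partial_\omega v$ exists and is continuous. It is a Banach space with norm $\|v\|_\infty+\|\partial_\omega v\|_\infty$.

Parts {\it i)} and {\it ii)} of Lemma \ref{pullbacklemma} hold on $C^0_\omega$, with the same proofs. Part {\it iii)} holds on $C^0$ with $r=0$, by Definition \ref{NH} and the identity $\Phi_t(\phi)^{-1}=\Phi_{-t}(\phi+t\omega)$. For $\bG\in C^0$, define $U$ and $w$ as in Theorem \ref{mainthm}. Then $w$ is continuous, and $w(\,\cdot+\tau\omega)=\Phi_\tau S_\tau w$ is continuously differentiable in $\tau$, so $w\in C^0_\omega$. The proof of Theorem \ref{mainthm}\,{\it i)} now shows that the solutions $(v,\bff)\in C^0_\omega\times C^0$ of $\mathfrak{c}(v,\bff)=\bG$ are precisely
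\begin{align}\label{continuoussolutions}
(w+e_0'\bg,\ U-\partial_\omega\bg) \ \mbox{with}\ \bg\in C^0_\omega\, .
\end{align}
Since $(e_0')^Te_0'$ is smooth and invertible, exactly one of them has any prescribed value of $(e_0')^Tv\in C^0_\omega$. The bounded linear operator
$$\mathcal{B}: C^0_\omega\times C^0\to C^0\times C^0_\omega\, , \quad \mathcal{B}(v,\bff) := \left(\mathfrak{c}(v,\bff),\,(e_0')^Tv\right)$$
is therefore bijective. It has a bounded inverse by the open mapping theorem.

By induction we may assume that $\bG_j$ is smooth. By construction, $\mathcal{B}(\tilde w_j,\tilde U_j)=(\bG_j,0)$. For $\theta\in\R^m$, let $\sigma_\theta v:=v(\,\cdot+\theta)$ and $\mathcal{B}_\theta:=\sigma_\theta\mathcal{B}\sigma_{-\theta}$. As $\sigma_\theta$ commutes with $\partial_\omega$, the operator $\mathcal{B}_\theta$ arises from $\mathcal{B}$ by translating its smooth coefficients $A$ and $e_0'$. Hence $\mathcal{B}_\theta$ depends smoothly on $\theta$ in the operator norm, and so does its inverse. It follows that
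$$(\sigma_\theta\tilde w_j,\sigma_\theta\tilde U_j) = \mathcal{B}_\theta^{-1}(\sigma_\theta\bG_j,0)$$
is a smooth function of $\theta$ with values in $C^0_\omega\times C^0$. Evaluating at $\phi=0$, we see that $\tilde w_j(\theta)$ and $\tilde U_j(\theta)$ are smooth in $\theta$.

By \eqref{continuoussolutions}, the smooth solutions of \eqref{iterative} are thus the pairs $(\tilde w_j+e_0'\bg_j,\tilde U_j-\partial_\omega\bg_j)$ with $\bg_j$ smooth. This is {\it i)}, and {\it ii)} and {\it iii)} follow from it as before.
\end{proof}

\begin{remk}
If $\T_0$ is attracting, that is, if $E^u=0$, then the splitting need not be computed. Let $q(\phi)$ be the orthogonal projection onto $(\im e_0'(\phi))^\perp$. It annihilates tangential fields, so
$$\tilde w_j = \int_{-\infty}^0 q\,S_t\bG_j\,dt \ \mbox{and}\ e_0'\tilde U_j = \bG_j-D\tilde w_j\, .$$
Besides $\bG_j$, these formulas involve only $e_0$ and the linearised flow.
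\end{remk}

\section{Application to oscillator systems}\label{sec:oscillators}

We finish by returning to \eqref{oscillators}. For a single hyperbolic orbit of period $T$, let $E^s(0)$ and $E^u(0)$ be the spectral subspaces of the monodromy matrix $\Phi_T(0)$ for the multipliers inside and outside the unit circle. Put $E^{s,u}(\omega t):=\Phi_t(0)E^{s,u}(0)$. This is well defined because $\Phi_T(0)$ preserves both subspaces. The estimates of Definition \ref{NH} follow on writing $t$ as a multiple of $T$ plus a bounded remainder. For a product of such orbits $\Phi_t$ is block diagonal, and we take direct sums. Theorem \ref{generalthm} therefore applies to every system \eqref{oscillators}, without a Floquet decomposition.

\begin{remk}
This includes orbits that are not reducible. If \eqref{reducibleeq} holds, then the nontrivial multipliers are the eigenvalues of $e^{TL}$. None of them can be simple and negative, since $e^{TL/2}$ would act on its eigenline as a real number with negative square. In \cite{GNR} such orbits are handled by passing to a double cover, which Theorem \ref{generalthm} makes unnecessary.
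\end{remk}

\begin{ex}
As a check, consider the first oscillator of the Stuart-Landau chain in \cite[Section 6]{GNR},
$$\dot z_1 = (\alpha+i\beta)z_1+(\gamma+i\delta)|z_1|^2z_1+\varepsilon z_2\, , \ \mbox{with}\ \alpha>0>\gamma\, .$$
On $\T_0$ we have $z_\ell=R_\ell e^{i\phi_\ell}$, and for this oscillator $N=(\gamma+i\delta)e^{i\phi_1}$ and $L=-2\alpha$. Put $\psi:=\phi_2-\phi_1$, and assume that $\Delta:=\omega_2-\omega_1\neq0$. The first component of $\bG_1$ is $R_2e^{i\phi_2}=iR_1e^{i\phi_1}U+NV$, where
$$U=\frac{R_2}{R_1}\left(\sin\psi-\frac{\delta}{\gamma}\cos\psi\right) \ \mbox{and}\ V=\frac{R_2}{\gamma}\cos\psi\, .$$
Formulas \eqref{hformula} and \eqref{gformula}, with $K\geq2$, give the first components
\begin{align*}
\bh_1^{(1)} &= \frac{R_2}{\gamma}\int_{-\infty}^0e^{2\alpha t}\cos(\psi+t\Delta)\,dt = \frac{R_2}{\gamma}\,\frac{2\alpha\cos\psi+\Delta\sin\psi}{4\alpha^2+\Delta^2}\, ,\\
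\bg_1^{(1)} &= -\frac{R_2}{R_1\Delta}\left(\cos\psi+\frac{\delta}{\gamma}\sin\psi\right) ,
\end{align*}
and $\bff_1^{(1)}=0$. These agree with the expressions found in \cite{GNR}.
\end{ex}

\end{document}
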